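\documentclass[a4paper,12pt]{amsart}
\usepackage{fullpage,amssymb}
\numberwithin{equation}{section}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\F}{\mathcal F}
\newcommand{\K}{\mathcal K}
\newcommand{\M}{\mathsf M}
\newcommand{\ep}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Transport moments at all orders]{Moments of the transmission eigenvalues and proper delay times: closed formulae at all orders and uniform error bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mezzadri and Simm computed the first three terms of the large-$n$ expansions of the moments of the transmission eigenvalues and proper delay times of a chaotic cavity. We give a finite, non-recursive formula for the generating function of every further term. It holds for all $\beta>0$ and covers Andreev billiards and the Selberg-like integrals. We also bound the remainder uniformly. For leads with $m\ge n$ channels, the first $P$ terms approximate the $k$-th moment of the transmission eigenvalues to within $(CPk/(mn))^{(P-1)/2}$, for all $m$, $n$, $k$ and $P\ge2$. For fixed $m/n$ the expansion is therefore valid when $k=o(n^2)$. For the delay times and the Selberg-like integrals the range is $k=o(n^{2/3})$. Both ranges are optimal. We also prove the conjecture of Mezzadri and Simm on Andreev billiards, and establish at all orders a pattern found by Berkolaiko and Kuipers.
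\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The current through a chaotic ballistic cavity, whose two leads carry $m\ge n$ open channels, is determined by $n$ transmission eigenvalues in $[0,1]$. The time that an electron spends in the cavity is described by the proper delay times, the eigenvalues of the Wigner-Smith matrix. Random Matrix Theory (RMT) models both sets by classical ensembles \cite{Bee,BFB,DBB}. For $\beta>0$ put
\[
\alpha=2/\beta,\qquad \gamma=\alpha-1 .
\]
The joint probability density functions (\emph{j.p.d.f.}) of the Jacobi and Laguerre ensembles are proportional to
\begin{align}
&\prod_{j=1}^n x_j^{(b-\gamma)/\alpha}(1-x_j)^{(a-\gamma)/\alpha}\prod_{i<j}|x_i-x_j|^\beta, &&x_j\in[0,1],\label{jac}\\
&\prod_{j=1}^n y_j^{(b-\gamma)/\alpha}e^{-y_j/\alpha}\prod_{i<j}|y_i-y_j|^\beta, &&y_j>0.\label{lag}
\end{align}
We study the moments $M_k=\av{x_1^k+\dots+x_n^k}$ in three cases.
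\begin{itemize}
\item[(T)] \emph{Transmission eigenvalues}: the density \eqref{jac} with $b=m-n=(u-1)n$ and $a=\gamma+\eta$, where $u\ge1$, $\eta=\delta/\beta$ and $\delta>-2$. Dyson's classes have $\delta=0$, and Andreev billiards have $\delta\neq0$.
\item[(S)] \emph{Selberg-like integrals}: the density \eqref{jac} with $a=(v-1)n$ and $b=(u-1)n$, where $u\ge1$ and $v>1$. The value $v=1$ belongs to case (T), with $\delta=\beta-2$.
\item[(D)] \emph{Proper delay times}: $x_j=n/y_j$, where the $y_j$ have the density \eqref{lag} with $b=(w-1)n+\gamma$ and $w>1$. Here $n$ counts all the channels, and the physical value is $w=2$.
\end{itemize}
For fixed $k$ the moments have an expansion in powers of $1/n$. We write
\begin{equation}\label{exp}
M_k\sim\sum_{p\ge0}M_{k,p}\,n^{1-p},\qquad \F_p(s)=\sum_{k\ge1}M_{k,p}\,s^k .
\end{equation}

Mezzadri and Simm \cite{MS} denote these coefficients by $\mathcal T^{(\beta,\delta)}_{k,p}(u)$, $\mathcal M^{(\beta)}_{k,p}(u,v)$ and $\mathcal D^{(\beta)}_{k,p}(w)$. They computed them for $p\le1$ and $\beta\in\{1,2,4\}$. In cases (T) and (D) they also treated $p=2$ for $\beta\in\{1,2\}$, leaving the formula for $\beta=1$, $\delta\ne0$ as a conjecture. They asked for the complete expansions.

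We answer this question for every $\beta>0$. Theorem~\ref{th:closed} gives each $\F_p$ in closed form, in terms of a sum over the partitions of size at most $3p$. We then determine how far the expansion remains valid when $k$ grows with $n$. In case (T), Theorem~\ref{th:hard} states that
\[
\Bigl|M_k-\sum_{p<P}M_{k,p}\,n^{1-p}\Bigr|\le\Bigl(\frac{CPk}{mn}\Bigr)^{(P-1)/2}
\]
for all $m\ge n\ge1$, $k\ge1$ and $P\ge2$, where $C$ depends only on $\beta$ and $\delta$. Theorem~\ref{th:soft} is the counterpart for (S) and (D).

Much has been learnt about the higher orders since \cite{MS}. Berkolaiko and Kuipers read off a pattern from the first unitary generating functions \cite[Appendix A]{BK11}. They later reached $p=4$ by a semiclassical algorithm and made conjectures about the general form \cite{BK13}. Recurrences for Dyson's values of $\beta$ were found by Cunden \emph{et al.} \cite{CMSV} and by Rahman and Forrester \cite{RF}. For $\beta=2$ the coefficients are Hurwitz numbers \cite{CDO,GGR}, and closed formulae at all orders follow from the work of Bychkov \emph{et al.} \cite{BDKS}.

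For general $\beta$, each moment is a known sum over the partitions of $k$ \cite{FLD,MRW}. Borot and Guionnet \cite{BG} proved that the expansion exists for fixed analytic test functions and general one-cut potentials. Forrester, Rahman and Witte \cite{FRW} derived the loop equations of the Jacobi and Laguerre ensembles and solved them at low orders. Chidambaram, Do\l\k{e}ga and Osuga \cite{ChDO} showed that refined topological recursion computes all orders, so that the generating functions are algebraic. The shape of the Gaussian analogues was studied in \cite{WF,Mar}. These descriptions of the $p$-th order are recursive, and they keep the test function fixed as $n\to\infty$. Moments of growing order have been analysed at leading order in the study of soft edges, for example in \cite{FS,GS}. To our knowledge the closed formula is new for $\beta\ne2$, and the uniform bounds are new for every $\beta$.

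The closed formula comes from a symmetry of the loop equations, which separates the rational and irrational parts of $\F_p$. Each part is then determined by the first $3p$ moments. For the same reason, a crude estimate of these few moments controls $\F_p$ up to its singularities. Shifts of $n$ that produce a similar parity are familiar from edge expansions; see \cite{FRS}. Factorial bounds for the topological recursion at $\beta=2$ were obtained by other means in \cite{BEG}. The idea of combining rationality in $n$ with polynomial approximation is borrowed from Chen \emph{et al.} \cite{CGTV}, and our approximation of $x^k$ is a variant of that of Newman and Rivlin \cite{NR}.

In Sec.~\ref{se:prel} we collect the finite-$n$ formulae and the loop equations. Sec.~\ref{se:all} contains the closed formula and its consequences. The remainder is estimated in Sec.~\ref{se:soft} for cases (S) and (D), and in Sec.~\ref{se:hard} for case (T). Sec.~\ref{se:concl} lists what remains open.

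\section{Preliminaries}\label{se:prel}

Throughout, $C$ and $c$ denote positive constants whose values may vary from line to line.

\subsection{Finite-$n$ Formulae}

Let $X_k$ be the power sums and $J_\lambda=X_1^{|\lambda|}+\dotsb$ the Jack symmetric functions with parameter $\alpha$. A box $\square=(i,j)$ of the partition $\lambda$ has content $c_\square=\alpha(j-1)-(i-1)$, arm $\mathsf a_\square=\lambda_i-j$ and leg $\mathsf l_\square=\lambda'_j-i$. We have \cite[Ch.~VI.10]{Mac}
\begin{equation}\label{omega}
X_k=\sum_{|\lambda|=k}\omega_\lambda J_\lambda,\qquad
\omega_\lambda=\frac{\alpha|\lambda|\prod_{\square\ne(1,1)}c_\square}{\prod_{\square}(\alpha\mathsf a_\square+\mathsf l_\square+1)(\alpha\mathsf a_\square+\mathsf l_\square+\alpha)}.
\end{equation}
For $\ep\in\{0,1\}$ and complex $\nu,\mu,L$, define a linear functional on symmetric functions by
\begin{equation}\label{kadell}
\av{J_\lambda}=\prod_{\square\in\lambda}\frac{(\nu+c_\square)(\mu+\ep c_\square)}{L+c_\square}.
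\end{equation}
We set $X_0=\nu$ and $M_k(\nu,\mu,L)=\av{X_k}$. Kadell's integral \cite{Kad} says that for $\ep=1$ and $(\nu,\mu,L)=(n,n+b,2n+a+b)$ this functional is the average over \eqref{jac}. The change of variables $x_j\to1-x_j$ then gives, for $\ep=1$, the identity of rational functions
\begin{equation}\label{refl}
\sum_{i=0}^j(-1)^i\binom ji M_i(\nu,\mu,L)=M_j(\nu,L-\mu,L).
\end{equation}

Our three cases correspond to $\nu=n$, $\mu=\mu_0n$ and $L=L_0n+L_1$, with the values below. The last column gives the edges of the limiting spectrum, and $\xi=u/(u+1)^2$.
\[
\begin{array}{c|cccc|l}
&\ep&\mu_0&L_0&L_1&\\ \hline
\mathrm{(T)}&1&u&u+1&\gamma+\eta&x_-=1-4\xi,\quad x_+=1\\[2pt]
\mathrm{(S)}&1&u&u+v&0&x_\pm=\bigl(\sqrt{u(u+v-1)}\pm\sqrt v\bigr)^2/(u+v)^2\\[2pt]
\mathrm{(D)}&0&-1&1-w&0&x_\pm=(\sqrt w\mp1)^{-2}
\end{array}
\]
The row (D) is justified after Lemma~\ref{le:crude}. Put
\[
\sigma(x)=x(x-\ep),\qquad \tau(x)=\tau_0+\tau_1x,\qquad \tau_0=\ep(\nu+\gamma)-\mu,\qquad\tau_1=L-2\nu-2\gamma .
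\]
For $k\ge1$, $G=X_{k_1}\dotsm X_{k_r}$ and $G_j=G/X_{k_j}$, the loop equations (cf.~\cite{FRW}) read
\begin{multline}\label{rec}
\Bigl\langle\Bigl(\sum_{i=0}^kX_iX_{k-i}-\ep\sum_{i=0}^{k-1}X_iX_{k-1-i}+\bigl(\tau_1+\gamma(k+1)\bigr)X_k+(\tau_0-\ep\gamma k)X_{k-1}\Bigr)G\Bigr\rangle\\
+\alpha\sum_jk_j\av{(X_{k+k_j}-\ep X_{k+k_j-1})G_j}=0 .
\end{multline}
Indeed, the one-body weight $\varrho$ in \eqref{jac} satisfies $\alpha\varrho'/\varrho=\tau/\sigma$, and \eqref{rec} says that $\sum_i\partial_i\bigl(\sigma(x_i)x_i^{k-1}G\times\text{\emph{j.p.d.f.}}\bigr)$ integrates to zero. Since \eqref{rec} is rational in $\nu,\mu,L$, it holds identically when $\ep=1$. To obtain the case $\ep=0$, replace $\mu$ by $\mu/t$, multiply by $t^{k+k_1+\dots+k_r}$ and let $t\to0$.

\subsection{An A Priori Bound}

The next proof reads \eqref{rec} as a cut-and-join relation for permutations, as is customary in Hurwitz theory.

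\begin{lemma}\label{le:crude}
There is a constant $C_0=C_0(\beta)$ with the following property. If $|L|\ge C_0K$, the relations \eqref{rec} of degree at most $K$ and $\av1=1$ determine all averages of degree at most $K$, and
\begin{equation}\label{crude}
|M_K(\nu,\mu,L)|\le\frac1{(K-1)!}\Bigl(\frac{C_0(|\nu|+K)(|\mu|+K)}{|L|}\Bigr)^K .
\end{equation}
\end{lemma}

\begin{proof}
Let $l=k+k_1+\dots+k_r$. After the substitution $X_0=\nu$, the terms of degree $l$ in \eqref{rec} are
\[
\bigl(L+\gamma(k-1)\bigr)X_kG+\sum_{i=1}^{k-1}X_iX_{k-i}G+\alpha\sum_jk_jX_{k+k_j}G_j .
\]
The other terms add up to $-(\nu\mu+\ep\alpha(l-1))G$ if $k=1$. If $k\ge2$, they add up to
\[
-\bigl(\mu+\ep\nu+\ep\gamma(k-1)\bigr)X_{k-1}G-\ep\sum_{i=1}^{k-2}X_iX_{k-1-i}G-\ep\alpha\sum_jk_jX_{k-1+k_j}G_j .
\]
For $\pi\in S_l$ let $X_\pi$ be the product of the $X_i$ over the cycle lengths of $\pi$, and put $\Sigma_l=\sum_{\pi\in S_l}|\av{X_\pi}|$. Write $X_\pi=X_kG$, where $k$ is the length of the cycle containing $l$.

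Multiplication of $\pi$ by the transpositions $(i\;l)$, $i<l$, cuts this cycle into lengths $(j,k-j)$ once for each $1\le j<k$. It joins the cycle to another one, of length $k_j$, in $k_j$ ways. So the terms of degree $l$ other than $LX_\pi$ contribute at most $Cl|\av{X_\pi}|+C\sum_{i<l}|\av{X_{\pi(i\;l)}}|$.

Let $\pi'\in S_{l-1}$ be obtained by deleting $l$ from its cycle. For $k\ge2$ the two sums of degree $l-1$ arise in the same way from $\pi'$ and the transpositions $(i\;\pi(l))$. The map $\pi\mapsto(\pi',\pi(l))$ is a bijection onto $S_{l-1}\times\{1,\dots,l\}$, and $k=1$ means $\pi(l)=l$. Summing over $\pi$, we find
\[
|L|\,\Sigma_l\le Cl\,\Sigma_l+C(|\nu|+l)(|\mu|+l)\,\Sigma_{l-1}.
\]
For large $C_0$ and $l\le K$, the first term on the right is absorbed by the left-hand side. Now \eqref{crude} follows from $\Sigma_0=1$ and $(K-1)!\,|M_K|\le\Sigma_K$. The difference of two solutions obeys the same inequality with $\Sigma_0=0$, which gives uniqueness.
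\end{proof}

In case (D) the $x_j$ form a $\beta$-ensemble with weight $\varrho=x^{\tau_1/\alpha}e^{-n/(\alpha x)}$, and again $\alpha\varrho'/\varrho=\tau/\sigma$. Integration by parts gives \eqref{rec} in degrees below $(w-1)n/\alpha+1$. By uniqueness, the moments with $k\le cn$ are given by \eqref{kadell} and the table.

\subsection{Generating Functions}

Consider any family of parameters
\begin{equation}\label{family}
(\nu,\mu,L)=n(\nu_0,\mu_0,L_0)+(\nu_1,\mu_1,L_1),\qquad L_0\ne0,
\end{equation}
where $n$ is a complex variable. Let $W(x)=\sum_{k\ge0}X_kx^{-k-1}$, a formal series. Multiply \eqref{rec} by $x^{-k}$ and sum over $k\ge1$. The factor in front of $G$ becomes
\[
\sigma(W^2-\gamma W')+\tau W-\nu(\nu+\gamma+\tau_1).
\]
The last sum becomes the action on $G$ of the derivation that sends $W(z)$ to
\[
\alpha\,\partial_z\frac{\sigma(x)W(x)-\sigma(z)W(z)}{x-z}.
\]
We introduce $\Phi=2\sigma W+\tau$ and
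\[
\nabla f=\sigma f'-\sigma'f,\qquad (\K f)(x,z)=\sigma(x)\sigma(z)\,\partial_z\frac{f(x)-f(z)}{x-z}.
\]
After multiplication by $4\sigma(x)$, the derivation sends $\Phi(z)$ to $4\alpha(\K\Phi)(x,z)$, and the factor equals $\Phi^2-2\gamma\nabla\Phi-Q$. Here
\begin{equation}\label{Q}
\begin{split}
Q&=\tau^2-2\gamma\nabla\tau+4\nu(\nu+\gamma+\tau_1)\sigma\\
&=(\bar Lx-\bar\mu-\ep\bar\nu)^2+4\bar\nu\bar\mu(x-\ep)-\gamma^2(x^2-\ep x+\ep),
\end{split}
\end{equation}
with $\bar\nu=\nu-\gamma/2$, $\bar\mu=\mu-\ep\gamma/2$ and $\bar L=L-\gamma$.

Write $Q=n^2Q_0+nQ_1+Q_2$, and let $Y=\sqrt{Q_0}=L_0x+O(1)$. In our three cases $Q_0=L_0^2(x-x_-)(x-x_+)$. Put $\phi=\Phi-nY$ and $V_r(z_1,\dots,z_r)=\av{\phi(z_1)\dotsm\phi(z_r)}$, with $V_0=1$. Let $Z=(z_1,\dots,z_r)$, and let $Z_j$ be $Z$ with $z_j$ removed. The choice $G=\prod_j\phi(z_j)$ gives
\begin{multline}\label{loop}
2Y(x)V_{r+1}(x,Z)=(Q_1+2\gamma\nabla Y)(x)V_r(Z)-4\alpha\sum_j(\K Y)(x,z_j)V_{r-1}(Z_j)\\
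+\frac1n\Bigl(Q_2(x)V_r(Z)-V_{r+2}(x,x,Z)+2\gamma\nabla_xV_{r+1}(x,Z)-4\alpha\sum_j\bigl(\K V_r(\cdot,Z_j)\bigr)(x,z_j)\Bigr).
\end{multline}

\begin{lemma}\label{le:bounded}
Every coefficient of the formal series $V_r$ is bounded as $n\to\infty$.
\end{lemma}

\begin{proof}
Write $\phi=\sum_{k\ge0}\phi_kx^{1-k}$, where $\phi_0=L_1-2\gamma$ is constant. Let $\mathsf m_K$ be the largest modulus of the average of a product of $\phi_k$'s whose indices are positive and add up to $K$. Extract from \eqref{loop} the coefficient of $x^{2-k}\prod z_j^{1-k_j}$, where $k,k_j\ge1$ and $k+\sum k_j=K$.

The left-hand side gives $2L_0\av{\phi_k\phi_{k_1}\dotsm\phi_{k_r}}$ and terms of smaller total index. On the right, the total index is less than $K$ in the first line and at most $K$ in the second. By induction on $K$ we get $\mathsf m_K\le C_K(1+\mathsf m_K/|n|)$ for large $|n|$, so $\mathsf m_K$ is bounded.
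\end{proof}

These coefficients are rational in $n$, so $V_r=\sum_{q\ge0}V_{r,q}n^{-q}$. Equation \eqref{loop} expresses $V_{r+1,q}$ through $V_{r,q}$, $V_{r-1,q}$ and terms of order $q-1$. It therefore determines all the $V_{r,q}$. By induction they converge for large arguments, since every operation in \eqref{loop} preserves holomorphy.

Put $\Phi_p=V_{1,p-1}$. The definition of $\Phi$ yields the expansion \eqref{exp}, with
\begin{equation}\label{FPhi}
2(x-\ep)\F_p(1/x)=\begin{cases}Y-L_0x+\mu_0+\ep\nu_0,&p=0,\\ \Phi_1-(L_1-2\gamma)x+\mu_1+\ep(\nu_1-\gamma),&p=1,\\ \Phi_p,&p\ge2.\end{cases}
\end{equation}
Since $(\K Y)(x,x)=\sigma^2Y''/2$, the first steps of \eqref{loop} give
\begin{equation}\label{Phi12}
2Y\Phi_1=Q_1+2\gamma\nabla Y,\qquad 2Y\Phi_2=Q_2-\Phi_1^2+\alpha\sigma^2Y''/Y+2\gamma\nabla\Phi_1 .
\end{equation}
By \eqref{crude}, $M_k$ has no finite poles in $|n|\ge Ck$, and on the boundary circle it grows at most exponentially in $k$. Hence the series \eqref{exp} converges to $M_k$ for $|n|>Ck$, and Cauchy's estimate gives
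\begin{equation}\label{cauchy}
|M_{k,p}|\le C^k(Ck)^{p-1},\qquad k,p\ge1 .
\end{equation}
Here $C$ depends on $\beta$ and on the family \eqref{family}.

\section{The Expansion at All Orders}\label{se:all}

\subsection{Two Properties of the Recursion}

The recursion \eqref{loop} makes sense for arbitrary polynomials $\sigma,Q_0,Q_1,Q_2$ of degree at most two, and for either branch $Y$ of $\sqrt{Q_0}$ on a disc where $Q_0\ne0$. It defines holomorphic functions $V_{r,q}$ and $\Phi_p$ there.

\begin{lemma}\label{le:scale}
For each $p\ge1$ there is a polynomial $U_p$ in the coefficients of four quadratics in $t$, depending only on $\beta$, such that for all $\rho,\kappa\ne0$
\begin{equation}\label{scale}
\Phi_p(x)=\kappa^pY(x)^{1-p}\,U_p\Bigl(\frac{\sigma(x+\rho t)}{\kappa\rho},\frac{Q_0(x+\rho t)}{Q_0(x)},\frac{Q_1(x+\rho t)}{\kappa Y(x)},\frac{Q_2(x+\rho t)}{\kappa^2}\Bigr).
\end{equation}
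Its degree in the first argument is at most $p$.
\end{lemma}

\begin{proof}
Suppose first that the disc is centred at $0$ and that $Y(0)=1$. The Taylor coefficients of $Y$ and $1/Y$ are then polynomials in the coefficients of $Q_0$. By induction, each Taylor coefficient of $V_{r,q}$ is a polynomial in the coefficients of $\sigma,Q_0,Q_1,Q_2$. Let $U_p$ be the polynomial $\Phi_p(0)$.

In general, fix $x$ and consider the functions
\[
\kappa^{-r}\bigl(Y(x)/\kappa\bigr)^qV_{r,q}(x+\rho t_1,\dots,x+\rho t_r).
\]
If $\widetilde\nabla$ and $\widetilde\K$ are built from $\sigma(x+\rho t)/(\kappa\rho)$ in the variable $t$, then $\nabla=\kappa\widetilde\nabla$ and $\K=\kappa^2\widetilde\K$. So these functions satisfy \eqref{loop} with the four arguments in \eqref{scale} as data, and with the branch $Y(x+\rho t)/Y(x)$. This proves \eqref{scale}. The left-hand side of \eqref{scale} does not depend on $\kappa$. Hence $U_p$ is homogeneous of degree $p$ when its arguments have weights $1,0,1,2$.
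\end{proof}

\begin{lemma}\label{le:zero}
Let $Q$ be given by \eqref{family} and \eqref{Q}. If $\sigma(x_0)=0$ and $Q_0(x_0)\ne0$, then $\Phi_p(x_0)=0$ for all $p\ge2$ and both branches of $Y$.
\end{lemma}

\begin{proof}
Set all the variables in \eqref{loop} equal to $x_0$. The terms with $\K$ vanish, and $\nabla$ becomes multiplication by $-\sigma'(x_0)$. We obtain a closed recursion, which determines the numbers $V_{r,q}(x_0,\dots,x_0)$. It is solved by $V_r=\phi_*^r$ provided that $\phi_*$ does not depend on $n$ and that $\Phi_*=nY(x_0)+\phi_*$ satisfies
\[
\Phi_*^2+2\gamma\sigma'(x_0)\Phi_*=Q(x_0).
\]
By the first line of \eqref{Q}, the roots of this equation are $\tau(x_0)$ and $-\tau(x_0)-2\gamma\sigma'(x_0)$. They are affine in $n$, and their slopes are the two values of $Y(x_0)$. So a suitable $\phi_*$ exists, and $V_1(x_0)$ does not depend on $n$.
\end{proof}

\subsection{The Closed Formula}

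Let $\Delta(s)=(1-x_-s)(1-x_+s)$ and
\[
E_p(s)=\begin{cases}(1-s)^{(p+1)/2}(1-x_-s)^{(3p-1)/2}&\text{in case (T)},\\ \Delta(s)^{(3p-1)/2}&\text{in cases (S) and (D)}.\end{cases}
\]
All roots equal $1$ at $s=0$. With the parameters in the table, define
\[
g_\lambda(z)=\prod_{\square\in\lambda}\frac{(1+c_\square z)(\mu_0+\ep c_\square z)}{L_0+(c_\square+L_1)z},\qquad
g^*_\lambda(z)=\prod_{\square\in\lambda}\frac{(1+(c_\square+\gamma)z)(\mu_0+\ep(c_\square+\gamma)z)}{L_0+(c_\square+2\gamma-L_1)z},
\]
and, with $\omega_\lambda$ as in \eqref{omega},
\[
H_p^\pm(s)=\frac12\sum_{1\le|\lambda|\le3p}\omega_\lambda\,s^{|\lambda|}\,\bigl[z^{|\lambda|+p-1}\bigr]\bigl(g_\lambda(z)\pm g^*_\lambda(z)\bigr).
\]
Here $[z^j]$ extracts a Taylor coefficient. We write $[f]_{\le j}$ for the Taylor polynomial of $f$ of degree $j$ at the origin. The orders $p=0,1$ are given by \eqref{FPhi} and \eqref{Phi12}, and the next theorem gives all the others.

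\begin{theorem}\label{th:closed}
Let $\beta>0$ and $p\ge2$. In each of the cases \textup{(T)}, \textup{(S)} and \textup{(D)},
\begin{equation}\label{closed}
\F_p=\frac{A_p+B_p\sqrt\Delta}{E_p},\qquad
A_p=\bigl[E_pH_p^+\bigr]_{\le3p},\qquad B_p=\bigl[\Delta^{-1/2}E_pH_p^-\bigr]_{\le3p}.
\end{equation}
In case \textup{(T)} we have $\deg A_p\le2p-1$ and $\deg B_p\le2p-2$, and $B_p=0$ when $\delta=0$.
\end{theorem}

\begin{proof}
Define the \emph{mirror} of the family \eqref{family} by replacing $(\nu_1,\mu_1,L_1)$ with
\[
(\gamma-\nu_1,\ \ep\gamma-\mu_1,\ 2\gamma-L_1),
\]
and mark its quantities with a star. This changes the sign of the constant terms of $\bar\nu,\bar\mu,\bar L$. By \eqref{Q}, $Q$ is even in $(\bar\nu,\bar\mu,\bar L)$. So the mirror family has the same $Q_0$, $Y$ and $Q_2$, while $Q_1^*=-Q_1$.

In cases (S) and (D), take $\rho=Q_0(x)$ and $\kappa=1/Q_0(x)$ in \eqref{scale}. The third argument of $U_p$ becomes $Y(x)Q_1(x+\rho t)$, and the other three are polynomials in $x$ and $t$. Split $U_p$ into its even and odd parts in the third argument. We obtain polynomials $\mathsf A(x)$ and $\mathsf B(x)$ such that
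\begin{equation}\label{AB}
\Phi_p=Y^{1-3p}(\mathsf A+Y\mathsf B),\qquad \Phi_p^*=Y^{1-3p}(\mathsf A-Y\mathsf B).
\end{equation}
In case (S) we have $Q_0(1)=(v-1)^2\ne0$. Lemma~\ref{le:zero}, applied to both branches, shows that $x-1$ divides $\mathsf A$ and $\mathsf B$.

In case (T), formula \eqref{Q} gives $Q_1=2(u+1)\eta\sigma$. Take $\rho=Q_0(x)$ and $\kappa=(x-1)/Q_0(x)$. Since $x-1$ divides $\rho$, the quotient $\sigma(x+\rho t)/(x-1)$ is a polynomial. So the third argument of $U_p$ is again $Y$ times a polynomial, and the other three are polynomials. Thus \eqref{AB} holds with an additional factor $(x-1)^p$, and $\mathsf B=0$ if $\delta=0$. By Lemma~\ref{le:zero}, $x$ divides $\mathsf A$ and $\mathsf B$ when $u>1$. This extends to $u=1$ by continuity.

Now put $x=1/s$, so that $Y=L_0s^{-1}\sqrt\Delta$, and use \eqref{FPhi}. In every case
\begin{equation}\label{mirror}
E_p\F_p=A_p+B_p\sqrt\Delta,\qquad E_p\F_p^*=A_p-B_p\sqrt\Delta,
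\end{equation}
where $A_p$ and $B_p$ are Laurent polynomials in $s$ of degree at most $3p$. In case (T) their degrees are at most $2p-1$ and $2p-2$. Solving \eqref{mirror} gives
\[
A_p=\tfrac12E_p(\F_p+\F_p^*),\qquad B_p=\tfrac12\Delta^{-1/2}E_p(\F_p-\F_p^*).
\]
Hence $A_p$ and $B_p$ are polynomials that vanish at $0$, and the right-hand sides may be truncated at degree $3p$. Finally, \eqref{omega} and \eqref{kadell} give $M_k=n^k\sum_{|\lambda|=k}\omega_\lambda g_\lambda(1/n)$, and likewise for $M_k^*$ with $g_\lambda^*$. Therefore $\frac12[\F_p\pm\F_p^*]_{\le3p}=H_p^\pm$.
\end{proof}

\subsection{Second Corrections}

In case (T) it is convenient to expand in powers of $N=m+n=(u+1)n$. This multiplies $\F_p$ by $(u+1)^{p-1}$. With $N$ in the role of $n$ in \eqref{family}, we have
\begin{equation}\label{Tdata}
Y^2=(x-1)(x-x_-),\qquad Q_1=2\eta\sigma,\qquad Q_2=\eta^2x^2+2\gamma\eta x-\gamma^2(x-1)^2 .
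\end{equation}

\begin{corollary}\label{co:second}
In case \textup{(T)}, for all $\beta>0$ and $\delta>-2$,
\begin{multline}\label{second}
(u+1)\F_2(s)=\frac{\gamma^2\xi s(1-\xi s-x_-s^2)-\alpha\xi^2s^2}{(1-s)^{3/2}(1-x_-s)^{5/2}}+\frac{\eta^2\xi s}{\Delta^{3/2}}\\
+\frac{\gamma\eta s}2\Bigl(\frac1{(1-s)\sqrt\Delta}-\frac{x_-}{(1-x_-s)^2}\Bigr).
\end{multline}
In particular, the conjecture at the end of \cite[Sec.~4]{MS} is true.
\end{corollary}

\begin{proof}
Insert \eqref{Tdata} and $Y''=-4\xi^2/Y^3$ into \eqref{Phi12}. This gives
\begin{align}
\Phi_1&=\frac{\eta\sigma}Y+\gamma\Bigl(1-x-\frac{2\xi x}{x-x_-}\Bigr),\label{TPhi1}\\
2Y\Phi_2&=\frac{4\xi x\bigl(\gamma^2(x^2-\xi x-x_-)-\alpha\xi x\bigr)}{(x-x_-)^2}+\frac{4\eta^2\xi x^2}{x-x_-}+2\gamma\eta x\Bigl(1-\frac{x_-(x-1)^2}{(x-x_-)Y}\Bigr).\notag
\end{align}
Division of the second line by $4(x-1)Y$ yields \eqref{second}.

For $\beta=1$ we have $\alpha=2$, $\gamma=1$ and $\eta=\delta$. With $\Omega=(u+1)^2-s(u-1)^2$, formula \eqref{second} becomes
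\[
\F_2=\frac{us\bigl((u+1)^2-3us-(u-1)^2s^2\bigr)}{(1-s)^{3/2}\Omega^{5/2}}+\frac{\delta s(\Omega+2u\delta)}{2(1-s)^{3/2}\Omega^{3/2}}-\frac{\delta(u+1)(u-1)^2s}{2\Omega^2}.
\]
The first two terms are the irrational terms of the conjectured expression. Its three rational terms add up to the last one.
\end{proof}

\subsection{Dyson's Symmetry Classes}

Let $\delta=0$, and define the generating functions of the reflection eigenvalues $1-x_j$ by
\[
\sum_{k\ge1}s^k\Bigl\langle\sum_j(1-x_j)^k\Bigr\rangle\sim\sum_{p\ge0}N^{1-p}\mathcal R_p(s).
\]

\begin{corollary}\label{co:BK}
For $\beta>0$ and $p\ge2$ there is a polynomial $\Pi_p(\chi,s)$, of degree at most $p-1$ in each variable, such that
\[
\mathcal R_p(s)=\frac{\xi s\,\Pi_p(\xi s,s)}{(1-4\xi s)^{(3p-1)/2}},\qquad
(u+1)^{p-1}\F_p(s)=-\frac{\xi s\,(1-s)^{2p-2}\,\Pi_p\bigl(\frac{\xi s}{s-1},\frac s{s-1}\bigr)}{(1-s)^{(p+1)/2}(1-s+4\xi s)^{(3p-1)/2}}.
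\]
If $\beta=2$, then $\chi(1-s)$ divides $\Pi_p$.
\end{corollary}

\begin{proof}
By \eqref{refl} the reflection eigenvalues have parameters $(n,n+\gamma,N+\gamma)$. Hence $Q_0=x(x-4\xi)$, $Q_1=0$ and $Q_2=-\gamma^2x^2$. Put $s=1/x$, $\chi=\xi s$ and $y=1-4\chi$, so that $Y=x\sqrt y$. For $\rho=xy$ and $\kappa=x/y$, the arguments of $U_p$ are
\[
(1+yt)(1-s+yt),\qquad(1+yt)(1+t),\qquad0,\qquad-\gamma^2y^2(1+yt)^2 .
\]
Thus $\Phi_p=xy^{(1-3p)/2}U(\chi,s)$, where $U$ is a polynomial of degree at most $p$ in $s$. The choice $\rho=\kappa=x$ shows that $\Phi_p$ is also $xy^{(1-p)/2}$ times a polynomial in $1/y$ and $s$. So $U$ has degree at most $p$ in $\chi$.

By Lemma~\ref{le:zero}, $1-s$ divides $U$. Every product in \eqref{kadell} with $|\lambda|\ge1$ contains the factor $\nu\mu$. So the Taylor coefficients of $\mathcal R_p$, which are polynomials in $n/N$, are $O(\xi)$ as $n/N\to0$, and $\chi$ divides $U$. The first formula follows from \eqref{FPhi}, with $\Pi_p=U/(2\chi(1-s))$. The second follows from $(u+1)^{p-1}\F_p(s)=(1-s)^{-1}\mathcal R_p(s/(s-1))$.

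If $\beta=2$ then $\nu\mu=n^2$, so $\chi^2$ divides $U$. Moreover $\gamma=Q_1=Q_2=0$, and induction in \eqref{loop} shows that $V_{r,q}$ is divisible by $\prod_j\sigma(z_j)$. Then $2Y\Phi_p=-V_{2,p-2}(x,x)$ is divisible by $\sigma^2$, so $(1-s)^2$ divides $U$.
\end{proof}

\begin{remark}
For $\beta=2$ this is the form that Berkolaiko and Kuipers found at the first few orders in \cite[Appendix A]{BK11}; see also the conjectures in \cite{BK13}.
\end{remark}

\section{Uniform Asymptotics --- Proper Delay Times and Selberg-like Integrals}\label{se:soft}

\begin{theorem}\label{th:soft}
In cases \textup{(S)} and \textup{(D)} there are constants $c$ and $C$, depending only on $\beta$ and on $u,v$ or $w$, such that for $P\ge2$ and $1\le k\le cn$
\[
\Bigl|M_k-\sum_{p<P}M_{k,p}\,n^{1-p}\Bigr|\le x_+^k\Bigl(\frac{Ck^2(k+P)}{Pn^2}\Bigr)^{(P-1)/2}e^{Ck^3/n^2}.
\]
\end{theorem}

\begin{proof}
Apply \eqref{cauchy} with $k\le3p$ to the family and to its mirror. The coefficients of $H_p^\pm$ are then at most $(Cp)^{p-1}$ in modulus. The Taylor coefficients of $E_p$ and $\Delta^{-1/2}E_p$ up to degree $3p$ are at most $C^p$. By \eqref{closed}, and because $x_-<x_+$,
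\[
|\F_p(s)|\le(Cp)^{p-1}|1-x_+s|^{-(3p-1)/2},\qquad |s|<1/x_+,\quad p\ge2 .
\]
For $2\le p\le k$ we use Cauchy's formula on the circle $s=x_+^{-1}e^{-p/k+it}$, $|t|\le\pi$. There $|1-x_+s|\ge c(p/k+|t|)$, and so
\[
|M_{k,p}|\le x_+^k(Cp)^{p-1}(k/p)^{3(p-1)/2}.
\]
For $p>k$, \eqref{cauchy} gives $|M_{k,p}|\le x_+^k(Ck)^{p-1}$. In both cases
\[
|M_{k,p}|\,n^{1-p}\le x_+^k\,t_p,\qquad t_p=\Bigl(\frac{Ck^2}{n^2}\Bigl(1+\frac kp\Bigr)\Bigr)^{(p-1)/2}.
\]
Choose $c$ so small that, for $k\le cn$, the series \eqref{exp} converges to $M_k$ and $Ck^2/n^2\le1/4$. With $z=Ck^3/n^2$ we have, for $j\ge1$,
\[
t_{P+j}\le t_P\,(1/4+z/j)^{j/2}\le 2^{-j}e^{2z}t_P .
\]
Summation over $j$ completes the proof.
\end{proof}

\begin{remark}
In case (D) the restriction $k\le cn$ is necessary, up to the value of $c$, because $M_k=\infty$ for $k\ge(w-1)n/\alpha+1$.
\end{remark}

\section{Uniform Asymptotics --- Transmission Eigenvalues}\label{se:hard}

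\begin{theorem}\label{th:hard}
In case \textup{(T)} there is a constant $C=C(\beta,\delta)$ such that, for all $m\ge n\ge1$, $k\ge1$ and $P\ge2$,
\begin{equation}\label{hard}
\Bigl|M_k-\sum_{p<P}M_{k,p}\,n^{1-p}\Bigr|\le\Bigl(\frac{CPk}{mn}\Bigr)^{(P-1)/2}.
\end{equation}
The coefficients are evaluated at $u=m/n$, and $m$ need not be an integer.
\end{theorem}

When $k/(mn)$ is small, the choice $P\approx c\,mn/k$ makes the error exponentially small in $mn/k$. Lemma~\ref{le:crude} gives convergence of the series only for $k\le c(m+n)$. Beyond that range we shall replace $x^k$ by a polynomial of lower degree.

\subsection{Preliminary Estimates}

In this subsection and the next, constants depend only on $\beta$ and $\delta$. Let $N=m+n$ and $\zeta=n/N\le1/2$. Then $\zeta/2\le\xi\le\zeta$ and $mn=\xi N^2$. For a polynomial $f$ we expand, at fixed $\zeta$,
\begin{equation}\label{Mf}
\M(f)=\Bigl\langle\sum_jf(x_j)\Bigr\rangle\sim\sum_{p\ge0}\M_p(f)N^{1-p}.
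\end{equation}
Thus $\M_p(x^k)N^{1-p}=M_{k,p}n^{1-p}$. We use the variable $\theta$ defined by $x=\cos^2(\theta/2)$.

By \eqref{FPhi}, \eqref{Tdata} and \eqref{TPhi1}, the first two functionals are the following measures on $[x_-,1]$:
\begin{equation}\label{M01}
\M_0=\frac1{2\pi x}\sqrt{\frac{x-x_-}{1-x}}\,dx,\qquad
\M_1=\frac\eta2\Bigl(\frac{dx}{\pi\sqrt{(1-x)(x-x_-)}}-\delta_1\Bigr)+\frac\gamma4(\delta_{x_-}-\delta_1).
\end{equation}
Here $\delta_1$ and $\delta_{x_-}$ are point masses. The density of $N\M_0$ with respect to $\theta\in[0,\pi]$ is at most $\sqrt{mn}/\pi$, and $\M_1$ has bounded total variation.

Let $R_j=\M((1-x)^j)$ and $R_{j,p}=\M_p((1-x)^j)$. By \eqref{refl} and \eqref{crude},
\begin{equation}\label{Rj}
|R_j|\le\Bigl(\frac{C(\zeta|N|+j)^2}{j|N|}\Bigr)^j\qquad\text{for } j\ge1 \text{ and complex $N$ with } |N|\ge Cj .
\end{equation}
The same bound holds for the mirror family, since there too $\nu$ and $L-\mu$ equal $\zeta N+O(1)$.

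For $0<r\le\sqrt\zeta$ let $\Gamma_r$ be the closed curve in the $x$-plane given by
\[
\theta=t+ih(t),\qquad h(t)=r+\tfrac1{20}\min\bigl(t^2/\sqrt\zeta,\sqrt\zeta\bigr),\qquad|t|\le\pi .
\]
It winds once around $[0,1]$. Note that $h\le r+|t|/20$ and $h\le1$.

\begin{lemma}\label{le:contour}
For every polynomial $f$, every $p\ge2$ and $0<r\le\sqrt\zeta$,
\[
|\M_p(f)|\le\Bigl(\frac{Cp}{r\sqrt\zeta}\Bigr)^{p-1}\max_{\Gamma_r}|f| .
\]
\end{lemma}

\begin{proof}
Put $y=(1-x)/(4\xi)$. We re-expand the Stieltjes transform $(u+1)^{p-1}x^{-1}\F_p(1/x)$ of $\M_p$ in powers of $1/y$. By Theorem~\ref{th:closed},
\[
\Psi(y):=\sum_{j\ge1}\frac{R_{j,p}}{(4\xi)^j}\,y^{-j-1}=\frac{\tilde A(y)+\tilde B(y)\sqrt{y(y-1)}}{y^{(p+1)/2}(y-1)^{(3p-1)/2}},
\]
where $\tilde A$ and $\tilde B$ are polynomials of degree at most $2p-2$ and $2p-3$. By \eqref{mirror}, the mirror family gives the same expression with $-\tilde B$.

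Clearing the denominators in $\Psi\pm\Psi^*$, we see that the coefficients of $\tilde A$ and $\tilde B$ are linear combinations of the numbers $(4\xi)^{-j}R_{j,p}$ and $(4\xi)^{-j}R^*_{j,p}$ with $j\le2p$. The weights in these combinations are at most $C^p$. Cauchy's estimate and \eqref{Rj} on the circle $|N|=Cj/\zeta$ bound both $|R_{j,p}|$ and $|R_{j,p}^*|$ by $(C\zeta)^j(Cj/\zeta)^{p-1}$. Hence, for $y\notin[0,1]$,
\begin{equation}\label{Psi}
|\Psi(y)|\le\Bigl(\frac{Cp}\zeta\Bigr)^{p-1}\frac{(1+|y|)^{2p-2}}{|y|^{(p+1)/2}|y-1|^{(3p-1)/2}}.
\end{equation}

On $\Gamma_r$ we have
\[
4\xi|y|=\sin^2(t/2)+\sinh^2(h/2)\asymp t^2+r^2,\qquad |dy|\le C\sqrt{|y|/\xi}\,dt .
\]
Writing $x_-=\cos^2(\theta_0/2)$ with $\theta_0$ real, we also have
\[
4\xi|y-1|=\Bigl|\sin\frac{\theta+\theta_0}2\,\sin\frac{\theta-\theta_0}2\Bigr|\ge\sinh^2(h/2).
\]
If $|y|\ge1/2$, then $t^2+r^2\ge c\zeta$, so $h\ge c\sqrt\zeta$ and $|y-1|\ge c$. It follows that $|y-1|\ge c(1+|y|)$ everywhere on $\Gamma_r$.

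Now $2\pi|\M_p(f)|\le\oint_{\Gamma_r}|f\Psi|\,|dy|$. By \eqref{Psi},
\[
\oint_{\Gamma_r}|\Psi|\,|dy|\le\Bigl(\frac{Cp}\zeta\Bigr)^{p-1}\Bigl(\int_{|y|\le1}|y|^{-p/2}\frac{dt}{\sqrt\xi}+\int_{|y|>1}|y|^{-3/2}\frac{dt}{\sqrt\xi}\Bigr).
\]
The first integral is at most $(C\sqrt\zeta/r)^{p-1}$, and the second is bounded. This proves the lemma.
\end{proof}

A polynomial $g(x)$ of degree at most $d$ can be written as $\sum_{|l|\le d}g_le^{il\theta}$. We set $\|g\|_r=\sum_l|g_l|e^{|l|r}$. On $\Gamma_r$,
\begin{equation}\label{modx}
|x|=\cos^2(t/2)+\sinh^2(h/2)\le1-t^2/\pi^2+h^2/2\le e^{r^2-t^2/11}.
\end{equation}
If $d\le D\sqrt\zeta$, then $d(h-r)\le Dt^2/20$. Hence, on $\Gamma_r$,
\begin{equation}\label{modf}
|x^Dg(x)|\le\|g\|_r\,e^{Dr^2-Dt^2/25}.
\end{equation}

\begin{lemma}\label{le:poly}
Let $f=x^Dg$, where $D\ge1$ is an integer and $\deg g\le D\sqrt\zeta$.
\begin{enumerate}
\item[(i)] The series \eqref{Mf} converges to $\M(f)$ for $N>CD$, and $|\M_p(f)|\le(CD)^{p-1}\|g\|_0$ for $p\ge2$.
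\item[(ii)] If $k\ge D$ and $\|g\|_r\le e^{kr^2}$ for all $r\ge0$, then $|\M_p(f)|\le(Cpk/\zeta)^{(p-1)/2}$ for $p\ge2$.
\item[(iii)] There is $c_0>0$ such that, under the hypotheses of \textup{(ii)} and for $D\le c_0N$ and $P\ge2$,
\[
\Bigl|\M(f)-\sum_{p<P}\M_p(f)N^{1-p}\Bigr|\le\Bigl(\frac{CPk}{mn}\Bigr)^{(P-1)/2}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We may assume that $\|g\|_0=1$. Since $|\operatorname{Im}\theta|\le2|1-x|^{1/2}$, for all complex $x$ we have
\[
|f(x)|\le\exp\bigl(D|1-x|+2D\sqrt{\zeta|1-x|}\bigr)\le\exp\bigl(\zeta D+2D|1-x|\bigr).
\]
Write $f=\sum_{j\le2D}\hat f_j(1-x)^j$. Cauchy's estimate on $|1-x|=j/D$ gives $|\hat f_j|\le e^{\zeta D}(e^2D/j)^j$. Let $|N|=C_1D$, with $C_1$ large. By \eqref{Rj}, for $1\le j\le2D$,
\[
|\hat f_jR_j|\le e^{\zeta D}(C/C_1)^j(1+\zeta|N|/j)^{2j}\le2^{-j}e^{(1+2C_1)\zeta D}.
\]
These $R_j$ have no finite poles outside this circle. So the series converges there, and $|\M_p(f)|\le e^{C\zeta D}(CD)^{p-1}$ for $p\ge2$. This proves the bound when $p\ge\zeta D$.

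If $p<\zeta D$, use Lemma~\ref{le:contour} and \eqref{modf} with $r=p/(D\sqrt\zeta)$. For this choice $Dr^2\le p$ and $\|g\|_r\le e^p$.

(ii) If $p\le\zeta k$, use Lemma~\ref{le:contour} and \eqref{modf} with $r=\sqrt{p/k}$. Otherwise $D\le k\le\sqrt{pk/\zeta}$, and (i) applies.

(iii) Choose $c_0$ so that $CD/N\le1/4$ in (i). For $p\ge P$, the geometric mean of the bounds (ii) and (i), with weights in the ratio $(P-1):(p-P)$, gives
\[
|\M_p(f)|N^{1-p}\le\Bigl(\frac{Cpk}{mn}\Bigr)^{(P-1)/2}4^{P-p}.
\]
We sum over $p$, using $(p/P)^{(P-1)/2}\le e^{(p-P)/2}$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:hard}}

Put $\vartheta=k/(mn)$. Suppose first that $P\vartheta\le c_1$, where $c_1$ is a small constant. If $k\le c_0N$, the result is Lemma~\ref{le:poly}(iii) with $D=k$ and $g=1$. Otherwise let
\[
D=\lfloor c_0N\rfloor<k,\qquad d=\lfloor D\sqrt\zeta\rfloor .
\]
Since $mn\ge2/c_1$, for $c_1$ small enough we have $d\asymp\sqrt{mn}$ and $d^2/k\ge64P$.

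Lemma~\ref{le:fejer} expands $x^{k-D}$ in normalized Fej\'er kernels:
\[
x^{k-D}=\sum_{l\ge1}\mathsf b_lf_l,\qquad\sum_l|\mathsf b_l|e^{lr}\le Ce^{kr^2/2}\quad(r\ge0).
\]
Taking $r=d/(2k)$, we deduce that
\begin{equation}\label{tail}
\sum_{l>d}|\mathsf b_l|e^{lh}\le Ce^{-d^2/(8k)}\qquad\text{for }0\le h\le d/(4k).
\end{equation}
Write $x^k=x^Dg+\mathcal E$, where $g=\sum_{l\le d}\mathsf b_lf_l$. Since $\|g\|_r\le Ce^{kr^2}$, Lemma~\ref{le:poly}(iii) applies to $x^Dg/C$. It remains to show that
\begin{equation}\label{todo}
|\M(\mathcal E)|+\sum_{p<P}|\M_p(\mathcal E)|N^{1-p}\le Ce^{-c/\vartheta},
\end{equation}
because $e^{-c/\vartheta}\le(CP\vartheta)^{(P-1)/2}$.

Let $\psi_d$ be the polynomial of Lemma~\ref{le:fejer}(ii). On $[0,1]$ we have $|\mathcal E|\le Ce^{-d^2/(8k)}x^D\psi_d$ and $0\le x^D\psi_d\le1$. By \eqref{M01},
\[
N\M_0(x^D\psi_d)\le\sqrt{mn}/d\le C,\qquad|\M_1(x^D\psi_d)|\le C .
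\]
Lemma~\ref{le:poly}(i) then gives $\M(x^D\psi_d)\le C$. Since $\M$ and $\M_0$ are positive measures and $\M_1$ has bounded variation, the term $\M(\mathcal E)$ and the terms $p=0,1$ in \eqref{todo} obey the required bound.

For $2\le p<P$ take $r=\sqrt{p/k}$, so that $r\le d/(8k)\le\sqrt\zeta$. At the points of $\Gamma_r$ where $h\le d/(4k)$, \eqref{modx} and \eqref{tail} give $|\mathcal E|\le Ce^{p-d^2/(8k)}$. At the other points
\[
\frac{t^2}{20\sqrt\zeta}\ge h-r\ge\frac d{8k},\qquad\text{and so}\qquad Dt^2\ge\frac{5d^2}{2k}.
\]
There \eqref{modx} and \eqref{modf} give $|\mathcal E|\le|x|^k+|x^Dg|\le Ce^{2p-d^2/(10k)}$. By Lemma~\ref{le:contour},
\[
|\M_p(\mathcal E)|N^{1-p}\le(Cp\vartheta)^{(p-1)/2}e^{-d^2/(10k)}.
\]
For small $c_1$ we have $Cp\vartheta\le1/2$, and \eqref{todo} follows. This proves \eqref{hard} when $P\vartheta\le c_1$.

Next we claim that $M_k\le C(1+\vartheta^{-1/2})$ for all $k$. By \eqref{M01}, $N\M_0(x^k)\le C\vartheta^{-1/2}$ and $|\M_1(x^k)|\le C$. So for $k\le k_0=\lfloor c_1mn/2\rfloor$ the claim follows from the case $P=2$ just proved. For $k>k_0\ge1$ we have $M_k\le M_{k_0}\le C$. If $k_0=0$, then $M_k\le n\le C$.

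Finally, suppose that $P\vartheta>c_1$. Use the claim, and Lemma~\ref{le:poly}(ii) with $D=k$ and $g=1$. The left-hand side of \eqref{hard} is at most
\[
C\sqrt P+\sum_{2\le p<P}(CP\vartheta)^{(p-1)/2}.
\]
Since $P\vartheta>c_1$, this is at most $(C'P\vartheta)^{(P-1)/2}$ for a larger constant $C'$. \qed

\subsection{The Ranges are Optimal}

\begin{corollary}
Fix $\beta$ and the parameters $\delta,u,v,w$, and let $k_n$ be positive integers. Then $M_k/(nM_{k,0})\to1$ uniformly for $1\le k\le k_n$ if and only if $k_n=o(n^2)$ in case \textup{(T)}, and if and only if $k_n=o(n^{2/3})$ in cases \textup{(S)} and \textup{(D)}.
\end{corollary}

\begin{proof}
In case (T), \eqref{M01} and \eqref{second} give, as $k\to\infty$,
\[
nM_{k,0}\sim(\pi\vartheta)^{-1/2},\qquad M_{k,1}\to-\frac{2\eta+\gamma}4,\qquad \frac{M_{k,2}}{n\sqrt\vartheta}\to\frac{4(\gamma+\eta)^2-\gamma^2-\alpha}{16\sqrt\pi}.
\]
The last two limits cannot both vanish, since $2\eta+\gamma=0$ makes the last numerator equal to $-\alpha$.

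In cases (S) and (D), put $\vartheta=k^3/n^2$ instead. The dominant singularity of $\F_0$, $\F_1$ and $\F_2$ is at $s=1/x_+$. Indeed, in case (S) the point $s=1$ is regular for $p\le1$ too, because the proof of Lemma~\ref{le:zero} gives $nY(1)+\Phi_1(1)=\tau(1)$. At $s=1/x_+$ the function $\F_0$ has a square-root singularity and $\F_1$ grows at most like a simple pole. By \eqref{Phi12},
\[
2Y\Phi_2\sim-\frac{(\alpha+5\gamma^2)\sigma(x_+)^2}{4(x-x_+)^2},\qquad x\to x_+ .
\]
Hence $x_+^{-k}k^{-3(p-1)/2}M_{k,p}$ converges as $k\to\infty$ for $p\le2$, and the limit is non-zero for $p=0$ and $p=2$.

In all three cases, Theorems~\ref{th:soft} and~\ref{th:hard} with $P=2$ give $M_k/(nM_{k,0})=1+O(\sqrt\vartheta)$ for small $\vartheta$. This proves sufficiency. With $P=3$, along sequences on which $\vartheta$ tends to a small positive limit, they give
\[
\frac{M_k}{nM_{k,0}}=1+e_1\sqrt\vartheta+e_2\vartheta+O(\vartheta^{3/2})+o(1),
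\]
with constants $(e_1,e_2)\ne(0,0)$. The right-hand side does not tend to $1$ if the limit of $\vartheta$ is small enough. This proves necessity.
\end{proof}

\section{Conclusions and Outlook}\label{se:concl}

We have obtained every term of the expansions considered in \cite{MS}, for all $\beta>0$, together with remainder estimates in the optimal range of $k$. For the transmission eigenvalues the estimate holds for all channel numbers and all $k$.

Some questions remain. Our constants are not explicit, and those in Theorem~\ref{th:soft} are not uniform as $v\to1$, when the soft edge turns into a hard one. The sum over partitions in \eqref{closed} contains cancellations, and a subtraction-free formula would be easier to compare with semiclassical diagrams. Finally, we have treated only the mean density. Joint cumulants of several traces have singularities that couple different variables \cite{ChDO}, so the argument of Theorem~\ref{th:closed} does not apply to them unchanged.

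\appendix
\section{Fej\'er Kernels}

With $x=\cos^2(\theta/2)$, the normalized Fej\'er kernel
\[
f_l=\frac{\sin^2(l\theta/2)}{l^2\sin^2(\theta/2)}
\]
is a polynomial in $x$ of degree $l-1$. Its Fourier coefficients are non-negative and add up to $1$, so $\|f_l\|_r\le e^{lr}$. Also $\int_0^\pi f_l\,d\theta=\pi/l$. The constants below are absolute.

\begin{lemma}\label{le:fejer}
\textup{(i)} For $K\ge1$ we have $x^{K-1}=\sum_{l=1}^K\mathsf b_lf_l$, where $\sum_l|\mathsf b_l|e^{lr}\le Ce^{Kr^2/2}$ for all $r\ge0$.

\textup{(ii)} The polynomial $\psi_d=d^{-3}\sum_{l=1}^dl^2f_l$ satisfies $\|\psi_d\|_0\le1$ and $\int_0^\pi\psi_d\,d\theta\le\pi/d$. Moreover, $0\le f_l\le C\psi_d$ for $x\in[0,1]$ and all $l\ge d$.
\end{lemma}

\begin{proof}
(i) We have $x^K=\sum_{l\in\mathbb Z}\mathsf w_l^{(K)}\cos l\theta$, with $\mathsf w^{(K)}_l=4^{-K}\binom{2K}{K+l}$. The function $x^{K-1}\sin^2(\theta/2)=x^{K-1}-x^K$ vanishes at $\theta=0$. So in its Fourier series we may replace $\cos l\theta$ by $-2\sin^2(l\theta/2)$. This gives the expansion, with
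\[
\mathsf b_l=4l^2\bigl(\mathsf w_l^{(K)}-\mathsf w_l^{(K-1)}\bigr)=\frac{4l^2(2l^2-K)}{K(2K-1)}\,\mathsf w_l^{(K)} .
\]
Hence $|\mathsf b_l|\le C(1+l^4/K^2)\mathsf w_l^{(K)}$. Moreover $\sum_l\mathsf w_l^{(K)}e^{2lr}=\cosh^{2K}r\le e^{Kr^2}$, which implies $\sum_l\mathsf w_l^{(K)}l^8\le CK^4$. The Cauchy--Schwarz inequality completes the proof.

(ii) The first two statements are immediate. For $l\ge d$ we have $f_l\sin^2(\theta/2)\le d^{-2}\min(1,d^2\theta^2)$. So it suffices to show that
\[
\frac1d\sum_{j=1}^d\sin^2(j\theta/2)\ge c\min(1,d^2\theta^2),\qquad0\le\theta\le\pi .
\]
If $d\theta\le\pi$, this follows from $\sin(j\theta/2)\ge j\theta/\pi$. Otherwise $\sum_{j=1}^d\cos j\theta\le1/(2\sin(\theta/2))\le d/2$, and the left-hand side is at least $1/4$.
\end{proof}

\end{document}
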